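\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{assumption}{Assumption}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\inte}{int}

\title{The matching problem with nonlinear transfers is also a hide-and-seek game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Galichon and Jacquet identified the stable outcomes of a matching problem with linear transfers with the Nash equilibria of a hide-and-seek game. We remove the linearity assumption. When the logarithm of each transfer rate has bounded variation, their game works on the same matrix, provided the hider also picks a contract. Up to a rescaling of utilities, this condition is necessary for row and column searches to describe a market and all its submarkets. When the seeker may also search a single cell, the equivalence holds for arbitrary bargaining sets and for matches of any size. Piecewise-linear transfers lead to finite games.
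\end{abstract}

\section{Introduction}

The link between matching and hide-and-seek goes back to \citet{vN}. He solved the assignment problem by means of a zero-sum game in which one player picks an entry of a matrix and the other tries to guess its row or its column. By \citet{SS}, the equilibria of this game describe the stable outcomes of a market with transferable utility (TU). \citet{GJ} extended the correspondence to linearly transferable utility (LTU), where each pair has its own constant transfer rate, by letting the game be nonzero-sum.

Linearity is central to their argument. They read the absence of blocking pairs as a best-response condition, and such a condition is linear in the opponent's mixed strategy. This leaves out progressive taxes, risk aversion, and most other sources of imperfectly transferable utility (ITU; see \citealt{GKW}). The present note extends the equivalence to all ITU problems, and determines when row and column searches are enough.

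\paragraph{}
Our first result concerns frontiers that we call \emph{regular}: the logarithm of the transfer rate has bounded variation. These frontiers may have kinks and need not be convex or concave. We keep the matrix, the seeker's moves and the payoff formulas of Galichon and Jacquet, and we let the hider choose a contract within his cell. Equilibria and stable outcomes then correspond one-to-one. Piecewise-linear frontiers give a finite version of the game, which for linear frontiers is exactly theirs.

The second result needs no regularity. Once the seeker can also search a single cell, a one-to-one correspondence holds for all closed, comprehensive, bounded bargaining sets, including those of non-transferable utility, and for any number of members per match.

The third result shows that some such enlargement is unavoidable. With strictly decreasing frontiers, row and column searches can describe a market and all its submarkets if and only if the frontiers are regular in suitable utility scales. Adding auxiliary rows and columns does not help. The smoothness threshold is sharp: Lipschitz transfer rates always suffice, while H\"older rates of any exponent below one can fail, already with three workers and three jobs. The obstruction is Denjoy's theorem on circle maps.

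\paragraph{}
Several earlier works are close to ours. \citet{ABV} generalize von Neumann's reduction in another direction, within linear programming. For piecewise-linear utilities, \citet{Alkan} gives a finite algorithm, and \citet{ABR} reduce the related problem of rent division to a polymatrix game. The idea of applying a steep transformation to utilities in order to reach a two-person game is due to \citet{Scarf}, who works with finitely many contracts and passes to a limit. Here a fixed transformation gives the whole stable set exactly. Obstructions to convexification by rescaling were studied by \citet{KM}, for a single feasible set in dimension three. Our question involves instead the complements of several planar sets at once.

\paragraph{}
Section \ref{sec:model} sets up the model. Sections \ref{sec:game}, \ref{sec:general} and \ref{sec:limits} present the three results in turn. Appendix \ref{app:many} treats smooth and piecewise-linear many-to-one problems, and appendix \ref{app:proof} proves the third result.

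\section{Matching with imperfectly transferable utility}
\label{sec:model}

There are finitely many worker types $x\in X$ and job types $y\in Y$, with masses $n_x>0$ and $m_y>0$. Unmatched agents get utility $0$. A pair $xy$ can reach the utilities in a bargaining set $F_{xy}\subset\R^2$.

\begin{definition}
A bargaining set is a closed set $F\subset\R^k$ which is comprehensive ($z\in F$ and $z'\le z$ imply $z'\in F$) and such that $F\cap\R^k_+$ is bounded.
\end{definition}

A point lies in the interior of $F$ exactly when some point of $F$ is strictly larger in every coordinate. An outcome $(\mu,u,v)\ge0$ lists the masses of matches and the utilities of the types. It is \emph{stable} if, for all $x$ and $y$,
\begin{gather}
(u_x,v_y)\notin\inte F_{xy}, \label{S1}\\
\mu_{xy}>0\implies (u_x,v_y)\in F_{xy}, \label{S2}\\
\textstyle\sum_y\mu_{xy}\le n_x,\quad\text{with equality if }u_x>0, \label{S3}\\
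\textstyle\sum_x\mu_{xy}\le m_y,\quad\text{with equality if }v_y>0. \label{S4}
\end{gather}
Sections \ref{sec:game} and \ref{sec:limits} use the following assumption. Section \ref{sec:general} does not.

\begin{assumption}[Strictly decreasing frontiers]
For each $xy$ there are $\bar u_{xy}>0$ and a continuous, strictly decreasing function $f_{xy}$ on $[0,\bar u_{xy}]$, with $f_{xy}(\bar u_{xy})=0$, such that
\[
F_{xy}\cap\R^2_+=\{(u,v):0\le u\le\bar u_{xy},\ 0\le v\le f_{xy}(u)\}.
\]
\end{assumption}

Condition (\ref{S1}) then says that $u_x>\bar u_{xy}$ or $v_y\ge f_{xy}(u_x)$. Given (\ref{S1}), condition (\ref{S2}) puts matched pairs on the graph of $f_{xy}$. LTU with positive outputs is the case where this graph lies on a line $\lambda_{xy}u+(1-\lambda_{xy})v=\Phi_{xy}/2$, with $\lambda_{xy}\in(0,1)$ and $\Phi_{xy}>0$.

\begin{definition}
A strictly monotone function $g$ on a compact interval is regular if it is absolutely continuous and $|g'|=e^b$ almost everywhere, for some function $b$ of bounded variation.
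\end{definition}

Regular functions are bi-Lipschitz. By the chain rule, their inverses and compositions are regular, and so is a continuous monotone function made of finitely many regular pieces. A monotone function whose slopes are bounded and bounded away from zero is regular if it is convex, or concave, or has a piecewise Lipschitz derivative.

\paragraph{\textnormal{\itshape Example.}}
A match produces $S_{xy}>0$, and a gross wage $w$ leaves the worker with $N_{xy}(w)$ after tax, where $N_{xy}(0)=0$. Then $f_{xy}(u)=S_{xy}-N_{xy}^{-1}(u)$. With finitely many tax brackets and marginal rates below one, this frontier is piecewise linear, hence regular. It is linear only when the marginal rate is constant over the relevant wages.

\section{The hide-and-seek game with contracts}
\label{sec:game}

All our games have the following form. There is a measurable set $S$ of \emph{spots} and a finite set $J$ of \emph{searches}. Each spot is \emph{exposed} to at least one search.

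\paragraph{Hide-and-seek.}
\begin{enumerate}
\item The hider picks $s\in S$, and simultaneously the seeker picks $j\in J$.
\item If $s$ is exposed to $j$, the hider loses $\alpha_j(s)>0$ and the seeker wins $\beta_j(s)>0$. If not, $\alpha_j(s)=\beta_j(s)=0$.
\end{enumerate}
Payoffs are measurable, and their nonzero values lie in a compact subset of $(0,\infty)$. For mixed strategies $p$ and $q$, we write $\ell=\ell(p,q)$ for the hider's expected loss and $\pi=\pi(p,q)$ for the seeker's expected gain.

In a \emph{row-and-column game}, $J=X\cup Y$, and each spot belongs to a cell $xy$ and is exposed to $x$ and $y$. The result to be extended reads as follows.

\begin{theorem*}[\citealt{GJ}]
The stable outcomes of an LTU problem with positive outputs correspond one-to-one to the Nash equilibria of the row-and-column game with one spot per cell, whose payoffs in cell $xy$ are
\begin{equation}
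\alpha_x=\frac{\lambda_{xy}}{n_x\Phi_{xy}},\quad
\beta_x=\frac1{2n_x\Phi_{xy}},\quad
\alpha_y=\frac{1-\lambda_{xy}}{m_y\Phi_{xy}},\quad
\beta_y=\frac1{2m_y\Phi_{xy}}. \label{pay}
\end{equation}
\end{theorem*}

Like them, we rely on the usual normalization of equilibria by their payoffs (see \citealt{vS}).

\begin{lemma}\label{lem:norm}
The map $(p,q)\mapsto(\nu,w)=(p/\pi,q/\ell)$ is a bijection from the Nash equilibria of a hide-and-seek game onto the pairs, made of a finite measure $\nu$ on $S$ and a vector $w\in\R^J_+$, which solve
\begin{gather}
\textstyle\sum_j\alpha_j(s)w_j\ge1\quad\text{for all }s,\quad\text{with equality $\nu$-almost everywhere}, \label{H1}\\
\textstyle\int\beta_j\,d\nu\le1\quad\text{for all }j,\quad\text{with equality if }w_j>0. \label{H2}
\end{gather}
\end{lemma}

\begin{proof}
At an equilibrium $\pi>0$, because $\sum_j\int\beta_j\,dp>0$. Then $\ell>0$, because $\alpha_j$ and $\beta_j$ are positive at the same spots. The two best-response conditions, divided by $\ell$ and $\pi$, are (\ref{H1}) and (\ref{H2}). Conversely, a solution has $w\ne0$ by (\ref{H1}), hence $\nu\ne0$ by (\ref{H2}). The strategies $p=\nu/\nu(S)$ and $q=w/\sum_jw_j$ are best responses to each other, with $\pi=1/\nu(S)$ and $\ell=1/\sum_jw_j$. This inverts the map.
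\end{proof}

We call a spot \emph{tight} when it gives equality in (\ref{H1}).

\paragraph{}
Suppose now that the frontiers are regular, with $|f'_{xy}|=e^{b_{xy}}$. The inequalities (\ref{H1}) define a convex set, whereas (\ref{S1}) in general does not. We therefore look for one utility scale per worker type which makes all the frontiers of that type convex.

For $u\ge0$, let $V_{xy}(u)$ be the total variation of $b_{xy}$ on $[0,\min(u,\bar u_{xy})]$. Fix $\varepsilon\ge0$ and put
\[
\rho_x(u)=\exp\Big(\varepsilon u+\sum_yV_{xy}(u)\Big),\qquad
\psi_x(u)=\int_0^u\rho_x(s)\,ds,\qquad
\omega_{xy}(t)=\frac{e^{b_{xy}(t)}}{\rho_x(t)}.
\]
Since $\rho_x\ge1$, the scale $\psi_x$ is an increasing homeomorphism of $\R_+$. The function $\omega_{xy}$ is the transfer rate in this scale. Because $b_{xy}-V_{xy}$ is nonincreasing, so is $\omega_{xy}$, and it is strictly decreasing if $\varepsilon>0$. For $t\in[0,\bar u_{xy}]$, define local LTU coefficients by
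\[
\lambda_{xy}(t)=\frac{\omega_{xy}(t)}{1+\omega_{xy}(t)},\qquad
\frac{\Phi_{xy}(t)}2=\lambda_{xy}(t)\,\psi_x(t)+(1-\lambda_{xy}(t))\,f_{xy}(t).
\]
Both $\omega_{xy}$ and $\Phi_{xy}$ are bounded and bounded away from zero.

\paragraph{Hide-and-seek with contracts.}
\begin{enumerate}
\item The hider picks a cell $xy$ and a contract $t\in[0,\bar u_{xy}]$, which stands for the utilities $(t,f_{xy}(t))$.
\item The seeker picks a row or a column.
\item Payoffs are given by (\ref{pay}), evaluated at $\lambda_{xy}(t)$ and $\Phi_{xy}(t)$.
\end{enumerate}

\begin{theorem}\label{thm:regular}
Suppose that all frontiers are regular.

\textnormal{(a)} Let $\varepsilon>0$. The formulas
\begin{equation}
\mu_{xy}=\frac1{2\pi}\int_{\textnormal{cell }xy}\frac{dp}{\Phi_{xy}},\qquad
u_x=\psi_x^{-1}\Big(\frac{q_x}{2n_x\ell}\Big),\qquad
v_y=\frac{q_y}{2m_y\ell} \label{map}
\end{equation}
define a bijection from the Nash equilibria of the game with contracts onto the stable outcomes. Under the inverse map, $p$ gives the spot $(x,y,u_x)$ of each matched pair a mass proportional to $\Phi_{xy}(u_x)\mu_{xy}$, and $q$ is proportional to $\big((n_x\psi_x(u_x))_x,(m_yv_y)_y\big)$.

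\textnormal{(b)} Let the frontiers be piecewise linear, with $k_x$ kinks in total among those of worker type $x$, and let $\varepsilon=0$. After merging spots with identical payoffs, the game has at most $k_x+1$ spots in each cell of row $x$. The formulas (\ref{map}) map its equilibria onto the stable outcomes. The equilibria mapped to a given outcome share the same $q$, and there is only one of them unless some $u_x$ is at a kink of a frontier of $x$.
\end{theorem}

Under LTU, part (b) has $\psi_x(u)=u$, one spot per cell and no kinks. It is then the theorem of Galichon and Jacquet.

\begin{proof}
In lemma \ref{lem:norm}, make the invertible change of variables
\[
w_x=2n_x\psi_x(u_x),\qquad w_y=2m_yv_y,\qquad d\nu=2\Phi_{xy}(t)\,d\tilde\mu,
\]
and let $\mu_{xy}$ be the $\tilde\mu$-mass of cell $xy$. This gives (\ref{map}), and it turns (\ref{H2}) into (\ref{S3})--(\ref{S4}).

To interpret (\ref{H1}), fix a cell and drop the indices. The left side of (\ref{H1}) at contract $t$, minus $1$, is a positive multiple of
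\[
\Delta(t)=\omega(t)\big(\psi(u)-\psi(t)\big)+v-f(t).
\]
Suppose that $u\le\bar u$. Since $f'=-\omega\rho$ almost everywhere,
\begin{equation}
\Delta(t)=v-f(u)+\int_t^u\big(\omega(t)-\omega(s)\big)\rho(s)\,ds. \label{key}
\end{equation}
As $\omega$ is nonincreasing, the integral is nonnegative whatever the order of $t$ and $u$. It vanishes at $t=u$. Suppose instead that $u>\bar u$. Then $\Delta(t)$ is strictly larger than its value for the utilities $(\bar u,0)$, which is nonnegative by (\ref{key}).

Consequently $\Delta(t)\ge0$ for all $t$ if and only if (\ref{S1}) holds. In that case, $t$ is tight if and only if $u\le\bar u$, $v=f(u)$ and the integral in (\ref{key}) vanishes. In particular the cell has a tight spot exactly when $(u,v)\in F$. The solutions of (\ref{H1})--(\ref{H2}) are therefore obtained by taking a stable outcome and distributing each mass $\mu_{xy}$ over the tight spots of its cell.

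If $\varepsilon>0$, the integral vanishes only at $t=u$. The distribution is then unique, which proves (a).

For (b), take $b_{xy}$ to be the right-continuous step function which jumps only at the kinks of $f_{xy}$. Then $\omega_{xy}$ is a nonincreasing, right-continuous step function with at most $k_x$ jumps. If $\omega(t)=\omega(t')$, applying (\ref{key}) to $(u,v)=(t',f(t'))$ gives $\Delta(t)=0$, hence $\Phi(t)=\Phi(t')$. So there is one merged spot for each value of $\omega$. A tight spot has the value $\omega(u)$ or $\omega(u-)$, and these agree unless $u$ is at one of the $k_x$ kinks.
\end{proof}

In part (b), each value of $\rho_x$ is a product of at most $k_x$ ratios of slopes. Rational data thus give rational payoffs of polynomial length.

\begin{corollary}
From a problem with rational, piecewise-linear frontiers and rational masses, one can compute in polynomial time a finite row-and-column game on $X\times Y$ whose equilibria yield all the stable outcomes.
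\end{corollary}

The Lemke--Howson algorithm and methods for enumerating equilibria therefore apply to markets with progressive taxes. The loss of injectivity at kinks cannot be avoided by a better choice of finite game, as the next example shows.

\paragraph{\textnormal{\itshape Example.}}
Let $n=(1,2)$, $m=(2,1)$, $f_{11}(u)=f_{21}(u)=f_{22}(u)=2-u$, and $f_{12}(u)=\min\{(3-u)/2,\,3-2u\}$. The last frontier lies below $2-u$ and touches it only at $u=1$. Any stable outcome satisfies
\[
6\le(u_1+v_1)+(u_2+v_1)+(u_2+v_2)=\sum_{xy}\mu_{xy}(u_x+v_y)\le2\sum_{xy}\mu_{xy}\le6.
\]
It follows that the stable outcomes are given by $u_1=u_2=s$, $v_1=v_2=2-s$, $\mu_{12}=t$, $\mu_{11}=\mu_{22}=1-t$ and $\mu_{21}=1+t$, where $(s,t)\in[0,2]\times[0,1]$ and $t(s-1)=0$. This set has the shape of a letter T.

No bimatrix game has an equilibrium set homeomorphic to a T. Such a set is a finite union of products of polytopes, so here it would consist of segments along which only one strategy moves. Of the three directions at the branch point $(p,q)$, two belong to the same player, say the first. The strategies in equilibrium with $q$ form a convex set, hence a segment. These two directions are therefore opposite, and the third belongs to the other player. We obtain equilibria $(p',q)$, $(p'',q)$ and $(p,q')$, with $p=(p'+p'')/2$, $p'\neq p$ and $q'\ne q$. Now $p'$ is a best response to $q'$, since its support lies in that of $p$. Also $q'$ is a best response to $p'$, since the nonnegative numbers $\pi(p',q)-\pi(p',q')$ and $\pi(p'',q)-\pi(p'',q')$ sum to zero. The whole square $[p,p']\times[q,q']$ then consists of equilibria, a contradiction.

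\section{Arbitrary bargaining sets}
\label{sec:general}

We now drop every assumption on the frontiers. It costs nothing to treat many-to-one matching at the same time.

Let $I$ be a finite set of types, with masses $n_i>0$. Let $A$ be a finite nonempty list of \emph{arrangements} $a=(i_1,\dots,i_k)$, where $k$ may depend on $a$. Each has a bargaining set $F_a\subset\R^k$. Write $M_{ia}$ for the number of members of type $i$ in $a$, and $u_a=(u_{i_1},\dots,u_{i_k})$. An outcome $(\mu,u)\ge0$ is stable if, for all $a$ and $i$,
\begin{gather}
u_a\notin\inte F_a,\qquad\text{and}\qquad\mu_a>0\implies u_a\in F_a, \label{G1}\\
\textstyle\sum_aM_{ia}\mu_a\le n_i,\quad\text{with equality if }u_i>0. \label{G2}
\end{gather}
Section \ref{sec:model} is the case $I=X\cup Y$ and $A=X\times Y$. We choose units of mass and utility so that $n_i<1$ and $F_a\cap\R^k_+\subset[0,1)^k$. Put $N_i=n_i+\sum_aM_{ia}$.

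\paragraph{Hide-and-seek with cell searches.}
\begin{enumerate}
\item The hider picks a cell $a\in A$, a proposal $c\in[0,1]^k$ and a label $\sigma\in\{0,1\}$. Label $1$ is available if $c\in F_a$, and label $0$ is available if $c\notin\inte F_a$.
\item The seeker picks a type or a cell. The spot $(a,c,\sigma)$ is exposed to $a$ and to the types of its members.
\item With $|\cdot|$ the Euclidean norm, the payoffs at this spot are
\[
\alpha_i=\frac{\sum_{r:\,i_r=i}(3-2c_r)}{2k-|c|^2},\quad
\beta_i=\frac{(1+\sigma)M_{ia}}{N_i},\quad
\alpha_a=\frac1{2k-|c|^2},\quad
\beta_a=1.
\]
\end{enumerate}

The losses describe the tangent planes to a paraboloid. Lifting a closed set to a paraboloid is a classical way to apply convexity to it \citep{Asplund}.

\begin{theorem}\label{thm:general}
For arbitrary bargaining sets, the stable outcomes correspond one-to-one to the Nash equilibria of the game with cell searches. The outcome $(\mu,u)$ corresponds to the solution of (\ref{H1})--(\ref{H2}) in which
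\[
w_i=u_i,\qquad w_a=E_a(u):=\sum_r(1-u_{i_r})(2-u_{i_r}),
\]
and $\nu$ gives mass $\mu_a$ to $(a,u_a,1)$ and mass $1-\mu_a$ to $(a,u_a,0)$. This correspondence is a homeomorphism for the weak topology on mixed strategies.
\end{theorem}

\begin{proof}
Given $(\nu,w)$, put $u_i=w_i$. Let $\nu_a$ be the mass of cell $a$, and let $\mu_a$ be the part of it with label $1$. The inequality (\ref{H1}) at $(a,c,\sigma)$ rearranges to
\begin{equation}
w_a-E_a(u)+|c-u_a|^2\ge0. \label{par}
\end{equation}
Condition (\ref{H2}) says that $\nu_a\le1$, with equality if $w_a>0$, and that
\begin{equation}
\textstyle\sum_aM_{ia}(\nu_a+\mu_a)\le N_i,\quad\text{with equality if }u_i>0. \label{load}
\end{equation}

Let $(\mu,u)$ be stable. Then $\mu_a<1$ by (\ref{G2}). Also $u_i<1$, because a type with positive utility belongs to an arrangement that is formed. The pair $(\nu,w)$ in the statement is thus nonnegative, and by (\ref{G1}) it puts mass only on available labels. It satisfies (\ref{par}), with equality at $c=u_a$. It has $\nu_a=1$, so (\ref{load}) reduces to (\ref{G2}). Hence it is a solution.

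Conversely, let $(\nu,w)$ be a solution. Every proposal has an available label. By (\ref{par}), a tight proposal in cell $a$ must therefore be the point of $[0,1]^k$ nearest to $u_a$.

Suppose that $u_i\ge1$ for some $i$. In every cell containing $i$, the nearest point has a coordinate equal to $1$ and so lies outside $F_a$. These cells have $\mu_a=0$. The left side of (\ref{load}) is then at most $\sum_aM_{ia}<N_i$, which contradicts $u_i>0$.

Thus $u\in[0,1)^I$. Taking $c=u_a$ in (\ref{par}) gives $w_a\ge E_a(u)>0$, so $\nu_a=1$. Each cell therefore has a tight spot. It follows that $w_a=E_a(u)$ and that all the mass of the cell is at $c=u_a$. Now (\ref{load}) is (\ref{G2}), which implies $\mu_a<1$. Label $0$ is then used, so $u_a\notin\inte F_a$. If $\mu_a>0$, label $1$ is used too, so $u_a\in F_a$. Hence $(\mu,u)$ is stable and $(\nu,w)$ has the stated form.

Finally, the stable set is closed and bounded, and the bijection is continuous on it. It is therefore a homeomorphism.
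\end{proof}

The game has compact metric strategy sets and continuous payoffs, and every such game has a mixed equilibrium \citep{Glicksberg}. So every problem of this section has a stable outcome. Existence results of this kind are well known \citep{Scarf,KW}. The addition here is that a single game describes all the stable outcomes exactly.

\section{ITU and row-and-column games}
\label{sec:limits}

For two-sided problems, each spot is exposed to two searches in theorem \ref{thm:regular} and to three in theorem \ref{thm:general}. We now ask when two are enough.

Call a hide-and-seek game \emph{pairwise} if each spot is exposed to at most two searches. This covers row-and-column games on matrices of any finite size, with any payoffs and any number of spots per cell. By \emph{scales} we mean continuous, strictly increasing functions $\psi_i:\R_+\to\R_+$, one for each $i\in X\cup Y$. In these scales, the frontier of $xy$ is $\psi_y\circ f_{xy}\circ\psi_x^{-1}$.

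\begin{definition}
A game represents a matching problem in the scales $\psi$ if one can assign a search $j(i)$ to each type $i$ so that
\[
\big\{(q_{j(i)}/\ell(p,q))_i:(p,q)\text{ is an equilibrium}\big\}
=\big\{\big((\psi_x(u_x))_x,(\psi_y(v_y))_y\big):(\mu,u,v)\text{ is stable}\big\}.
\]
\end{definition}

All the correspondences above are of this kind, as is von Neumann's. The definition asks only that each utility can be read from one search. It allows auxiliary searches, and it requires neither injectivity nor recovery of the matching. Our impossibility statements refer to this notion. As in \citet{GJ}, we also consider \emph{subproblems}, obtained here by deleting types and changing masses.

\begin{theorem}\label{thm:sharp}
Consider two-sided problems with strictly decreasing frontiers.

\textnormal{(a)} There are scales in which every subproblem is represented by a pairwise game if and only if there are scales in which every frontier is regular. The same holds with ``finite pairwise game'' and ``piecewise linear'' in place of ``pairwise game'' and ``regular''.

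\textnormal{(b)} For each $\theta\in(0,1)$, there is a problem with three workers and three jobs, all of unit mass, which no pairwise game represents in any scales. Eight of its frontiers are linear with slope $-1$. The ninth has a negative derivative which is H\"older continuous of exponent $\theta$.
\end{theorem}

The proof, given in appendix \ref{app:proof}, has two steps. We first show that the equilibria of a pairwise game can only trace out regular monotone boundaries. We then build a market whose stable utilities are bounded by translations and by a Denjoy map of the circle. No scales can make all these boundaries regular together.

A frontier with a negative Lipschitz derivative is regular, so part (b) is false for $\theta=1$. Together with theorem \ref{thm:general}, part (b) also settles how many searches a spot must be exposed to.

\begin{corollary}
Every two-sided ITU problem is represented by a hide-and-seek game with three searches per spot. The number three cannot be lowered.
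\end{corollary}

\appendix
\section*{\huge Appendix}

\section{Many-to-one matching with ITU}
\label{app:many}

We keep the model and the units of section \ref{sec:general}. In two cases, the game of theorem \ref{thm:general} can be simplified. With smooth frontiers, cell searches are unnecessary, as in the linear many-to-one theorem of \citet{GJ}. With piecewise-linear frontiers, flat parts included, finitely many spots suffice.

\begin{theorem}
\textnormal{(a)} Suppose that $F_a=\{D_a\le0\}$ for each $a$, where $D_a:\R^k\to\R$ has positive, locally Lipschitz partial derivatives. Then the stable outcomes correspond one-to-one to the equilibria of a hide-and-seek game whose searches are the types.

\textnormal{(b)} Suppose that each $F_a$ is a finite union of polyhedra $\{z:\max_l(\lambda^l\cdot z-\Phi^l)\le0\}$, where each $\lambda^l$ is nonnegative and sums to $1$. Then the equilibria of a finite hide-and-seek game map onto the stable outcomes, with $u_i=q_i/\ell$. The game has one search for each type and each polyhedron, and one spot for each polyhedron and each inequality.
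\end{theorem}

\begin{proof}[Proof of (a)]
For each type $i$, add an arrangement $(i)$ with $D(z)=z$, whose mass is that of the unmatched. Stability then means (\ref{G1}) together with $\sum_aM_{ia}\mu_a=n_i$ for all $i$.

The spots are the pairs $(a,c)$ with $c\in\R^k_+$ and $D_a(c)=0$. Let $\lambda(c)$ be the gradient of $D_a$ at $c$, normalized to sum to $1$. For a large constant $K$, set
\[
\alpha_i(a,c)=\sum_{r:\,i_r=i}\lambda_r(c)e^{-Kc_r},\qquad\beta_i(a,c)=M_{ia}/n_i.
\]
The added arrangements force $w_i\ge1$ in (\ref{H1}), so we may write $w_i=e^{Ku_i}$ with $u\ge0$. With $\mu_a$ the $\nu$-mass of cell $a$, condition (\ref{H2}) becomes $\sum_aM_{ia}\mu_a=n_i$. The left side of (\ref{H1}) is $L(u_a,c)$, where
\[
L(z,c)=\sum_r\lambda_r(c)e^{K(z_r-c_r)}.
\]

Let $z\in\R^k_+$. If $D_a(z)<0$, then $c=z+s(1,\dots,1)$ is a spot for some $s>0$, and $L(z,c)<1$. If $D_a(z)\ge0$, we claim that $L(z,c)>1$ for every spot $c\ne z$, once $K$ exceeds a constant independent of $z$ and $c$.

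Choose $\lambda_0\in(0,1)$ below all coordinates of the normalized gradient on $[0,2]^k$. Put $\Lambda=-\log\lambda_0$, take $K\ge\Lambda$, and let $d=z-c$. If $Kd_r>\Lambda$ for some $r$, the $r$-th term of $L$ already exceeds $1$. Otherwise $z\in[0,2]^k$. Since $D_a(z)\ge D_a(c)$, the mean value theorem gives a nonnegative average of the $d_r$ with weights at least $\lambda_0$. Hence $Kd_r\ge-\Lambda/\lambda_0$ for all $r$. Taylor's formula gives $\lambda(c)\cdot d\ge-C|d|^2$, with $C$ depending only on $D_a$. Finally, $e^s\ge1+s+\eta s^2$ for $s\ge-\Lambda/\lambda_0$, where $\eta=e^{-\Lambda/\lambda_0}/2$. Therefore
\[
L(z,c)\ge1+(\eta\lambda_0K^2-CK)|d|^2,
\]
which proves the claim.

Take $K$ large enough for all arrangements. The inequalities (\ref{H1}) in cell $a$ then hold exactly when $D_a(u_a)\ge0$. In that case the only possible tight spot is $c=u_a$, and it is a spot exactly when $D_a(u_a)=0$. Lemma \ref{lem:norm} gives the bijection.
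\end{proof}

\begin{proof}[Proof of (b)]
By comprehensiveness, the interior of $F_a$ is the union of the interiors of its polyhedra. We may thus treat each polyhedron as a separate arrangement: adding up masses maps the new stable outcomes onto the old ones. So let $F_a=\{D_a\le0\}$ with $D_a(z)=\max_l(\lambda^l\cdot z-\Phi^l)$.

Cell $a$ has one spot with label $1$ and, for each $l$, one spot with label $0$. The searches and the seeker's payoffs are those of section \ref{sec:general}. Take $C$ larger than every $2k$ and every $\Phi^l$. Writing $u_i=w_i$, define the hider's losses so that the inequalities (\ref{H1}) at these spots are, respectively,
\[
w_a+2\sum_ru_{i_r}\ge C,\qquad w_a+\sum_r(2-\lambda^l_r)u_{i_r}\ge C-\Phi^l.
\]
All coefficients are positive. In terms of $\zeta_a=w_a+2\sum_ru_{i_r}-C$, the inequalities read $\zeta_a\ge0$ and $\zeta_a\ge\lambda^l\cdot u_a-\Phi^l$.

Take a solution, with $\nu_a$ and $\mu_a$ as in the proof of theorem \ref{thm:general}. If $u_i\ge1$, every cell containing $i$ has $\zeta_a\ge D_a(u_a)>0$, hence $\mu_a=0$. This contradicts (\ref{load}). So all $u_i<1$, which gives $w_a>0$ and $\nu_a=1$. Then (\ref{G2}) holds and $\mu_a<1$. A spot with label $0$ is therefore tight, so $D_a(u_a)=\zeta_a\ge0$. If $\mu_a>0$, then also $\zeta_a=0$. This is (\ref{G1}).

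Conversely, given a stable outcome, set $\zeta_a=D_a(u_a)$, which makes $w_a$ positive. Put mass $\mu_a$ on the spot with label $1$, and mass $1-\mu_a$ on an index $l$ attaining the maximum in $D_a(u_a)$. This solves (\ref{H1})--(\ref{H2}).
\end{proof}

\section{Proof of theorem \ref{thm:sharp}}
\label{app:proof}

The first lemma is a one-dimensional form of the mixing lemma of \citet{VZ}. We include a proof.

\begin{lemma}\label{lem:mix}
Let $\chi_1,\dots,\chi_N$ be regular on a compact interval $Z$. If $g$ is continuous and strictly monotone on $Z$, and $g(t)\in\{\chi_1(t),\dots,\chi_N(t)\}$ for all $t$, then $g$ is regular.
\end{lemma}

\begin{proof}
Each $\chi_k$ has a derivative of bounded variation, so it is a difference of two Lipschitz convex functions. The same holds for $|\chi_k-\chi_l|$, by the identity $|a-b|=2\max(a,b)-(a+b)$. Hence there is a Lipschitz convex function $V$ such that $V+\chi_k-|\chi_k-\chi_l|$ is convex for all $k,l$.

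Fix an interior point $t$, and write $\delta^2h=h(t+\eta)+h(t-\eta)-2h(t)$. By continuity, for every small $\eta>0$ there are $k,l$ with $g(t+\eta)=\chi_k(t+\eta)$, $g(t-\eta)=\chi_l(t-\eta)$ and $\chi_k(t)=\chi_l(t)=g(t)$. Then
\[
\delta^2g=\delta^2\chi_k+(\chi_l-\chi_k)(t-\eta)\ge\delta^2\chi_k-\delta^2|\chi_k-\chi_l|,
\]
so $\delta^2(g+V)\ge0$. It follows that $g+V$ is convex. Otherwise it would rise above one of its chords, and the inequality would fail at the leftmost point where the excess is largest.

Thus $g$ has one-sided derivatives at interior points. Each equals a one-sided derivative of some $\chi_k$, so their absolute values are bounded and bounded away from zero. Hence $g+V$ is Lipschitz and convex, and $g'$ has bounded variation. So does $\log|g'|$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Fix two searches $j,j'$ in a pairwise game, and let $W$ be the set of pairs $(w_j,w_{j'})$ over all solutions of (\ref{H1})--(\ref{H2}). Let $g$ be continuous and strictly monotone on a nondegenerate compact interval $Z$. Suppose that $W$ contains the graph of $g$, and that $W\cap(Z\times\R)$ lies weakly below this graph. Then $g$ is regular. If the game is finite, $g$ is piecewise linear.
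\end{lemma}

\begin{proof}
Consider two distinct searches $k,l$ to which a common spot is exposed. The inequalities (\ref{H1}) at all such spots $s$ amount to
\[
w_l\ge\varphi_{kl}(w_k):=\sup_s\frac{1-\alpha_k(s)w_k}{\alpha_l(s)}.
\]
The function $\varphi_{kl}$ is convex on $\R$, with slopes in a compact subset of $(-\infty,0)$. It is thus regular on compact intervals, and its inverse is $\varphi_{lk}$. Let $\Gamma(w)$ be the graph on $J$ which joins $k$ and $l$ when $w_l=\varphi_{kl}(w_k)$. If $j$ and $j'$ are connected in $\Gamma(w)$, then $w_{j'}=\chi(w_j)$, where $\chi$ is the composition of these functions along a simple path. There are finitely many such compositions $\chi_1,\dots,\chi_N$, and all are regular on $Z$.

For each $t\in Z$, choose a solution $(\nu^t,w^t)$ with $(w^t_j,w^t_{j'})=(t,g(t))$. We claim that $j$ and $j'$ are connected in $\Gamma(w^t)$ for all but countably many $t$. Suppose not. Then uncountably many $t$ share one graph $\Gamma$ in which they are disconnected. An uncountable subset of $\R^J$ contains one of its accumulation points. We can therefore find $t$ and a sequence $t_n\ne t$, all with graph $\Gamma$, such that $w^{t_n}\to w^t$.

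Let $C$ be the component of $j$ in $\Gamma$. Call a spot \emph{crossing} if it is exposed to one search in $C$ and one outside $C$. No crossing spot is tight in these solutions, so the crossing spots carry no mass.

Now splice the solutions for $t$ and $t_n$. Use one of them for the searches in $C$ and the spots exposed only to $C$. Use the other for the remaining searches and the remaining non-crossing spots. The result satisfies (\ref{H2}), and it satisfies (\ref{H1}) on the non-crossing spots. The crossing spots impose finitely many conditions $w_l\ge\varphi_{kl}(w_k)$. These are strict at $w^t$, so they also hold for the spliced vector when $n$ is large.

Splicing in both orders shows that $(t,g(t_n))$ and $(t_n,g(t))$ belong to $W$. Since $g(t_n)\ne g(t)$, one of these points lies strictly above the graph of $g$. This contradiction proves the claim.

The set of $t$ with $g(t)\in\{\chi_1(t),\dots,\chi_N(t)\}$ is closed and has countable complement, so it is all of $Z$. Lemma \ref{lem:mix} shows that $g$ is regular. In a finite game the $\chi_k$ are piecewise linear. Then $g$ is a continuous selection from finitely many affine functions, hence piecewise linear.
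\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sharp}(a)]
Suppose that the frontiers are regular in some scales. We may take these scales to be homeomorphisms of $\R_+$, by subtracting their values at $0$ and modifying them beyond the attainable utilities. Rescaling then preserves stability, so we may assume that the frontiers themselves are regular.

Construct the functions $\psi_x$ of section \ref{sec:game} for the full problem. The proof of theorem \ref{thm:regular} applies to every subproblem with these same functions, since the $\omega_{xy}$ are unchanged. Multiplying $\alpha_x$ by $2n_x$ and $\alpha_y$ by $2m_y$ changes the solutions of (\ref{H1})--(\ref{H2}) to $w_x=\psi_x(u_x)$ and $w_y=v_y$. This is a representation in scales which do not depend on the subproblem. Theorem \ref{thm:regular}(b) gives finite games in the piecewise-linear case.

Conversely, suppose that every subproblem is represented in scales $\psi$. Keep only $x$ and $y$, with unit masses. The stable utility pairs of this subproblem form exactly the graph of $f_{xy}$. Lemma \ref{lem:boundary}, applied to $g=\psi_y\circ f_{xy}\circ\psi_x^{-1}$, gives both conclusions.
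\end{proof}

For part (b) we use two classical facts about orientation-preserving homeomorphisms of the circle $\R/\mathbf Z$.

\begin{theorem*}[\citealt{Denjoy}; \citealt{Herman}, chapters VI and X]
\textnormal{(i)} If such a homeomorphism has an irrational rotation number and a lift which is regular on an interval of length $1$, then it is topologically conjugate to a rotation.

\textnormal{(ii)} For each $\theta\in(0,1)$, there is an orientation-preserving $C^1$ diffeomorphism, with $\theta$-H\"older derivative and irrational rotation number, which is not topologically conjugate to a rotation.
\end{theorem*}

Statement (i) is Denjoy's theorem for Herman's ``class P''.

\begin{proof}[Proof of theorem \ref{thm:sharp}(b)]
Let $\tau(t)=t+1$, and let $h$ be a lift of the diffeomorphism in (ii). It commutes with $\tau$. As the circle map has no fixed point, we can choose the lift so that $t<h(t)<t+1$ for all $t$. For $x,y\in\{1,2,3\}$, set
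\[
G_{xx}=\mathrm{id},\qquad G_{12}=h,\qquad G_{xy}=\tau\ \text{ otherwise},\qquad f_{xy}(u)=3-G_{xy}(u).
\]

We first determine the stable utilities. Condition (\ref{S1}) reads $v_y\ge3-G_{xy}(u_x)$, and matched pairs have $u_x+v_y\le3$. Hence a stable outcome satisfies
\[
9\le\sum_x(u_x+v_x)=\sum_{xy}\mu_{xy}(u_x+v_y)\le9.
\]
So $v_x=3-u_x$ for all $x$, and $u$ belongs to
\[
U=\{u\in[0,3]^3:u_y\le G_{xy}(u_x)\text{ for all }x,y\}.
\]
Conversely, every $u\in U$ is stable with $v_x=3-u_x$ and the diagonal matching.

For $x\ne y$ and $t\in[0,2]$, the set $U$ contains a point with $u_x=t$ and $u_y=G_{xy}(t)$. To see this, give the third coordinate the value $G_{xy}(t)$ if its index is $1$, and the value $t$ otherwise. All coordinates lie in $[t,t+1]$, so the constraints involving $\tau$ hold. The constraint $u_2\le h(u_1)$ is an equality if $(x,y)=(1,2)$. In the other five cases it holds because $u_2\le u_1$.

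Suppose that a pairwise game represents the problem, and let $\psi_1,\psi_2,\psi_3$ be the workers' scales. Apply lemma \ref{lem:boundary} to the searches assigned to workers $x$ and $y$. It shows that, for all $x\neq y$,
\[
R_{xy}=\psi_y\circ G_{xy}\circ\psi_x^{-1}\quad\text{is regular on }\psi_x([0,2]).
\]
Then $Q=R_{32}\circ R_{31}^{-1}=\psi_2\circ\psi_1^{-1}$ is regular on $\psi_1([1,3])$. Consequently the maps
\[
\tilde\tau=\psi_1\circ\tau\circ\psi_1^{-1}=R_{21}\circ Q,\qquad
\tilde h=\psi_1\circ h\circ\psi_1^{-1}=Q^{-1}\circ R_{12}
\]
are both regular on $\psi_1([1,2])$.

Let $H$ be the increasing homeomorphism of $\R$ which commutes with $\tau$ and for which $B=H\circ\psi_1^{-1}$ maps $\psi_1([1,2])$ affinely onto $[1,2]$. On $\psi_1([2,3])$ we have $B=\tau\circ B\circ\tilde\tau^{-1}$. Hence $B$ is regular on all of $\psi_1([1,3])$. Since $h([1,2])\subset[1,3]$, it follows that
\[
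H\circ h\circ H^{-1}=B\circ\tilde h\circ B^{-1}
\]
is regular on $[1,2]$. This map lifts a circle homeomorphism with the same irrational rotation number as $h$. By (i), that homeomorphism is conjugate to a rotation. The circle map lifted by $h$ is then also conjugate to a rotation, contrary to its choice.
\end{proof}

\end{document}
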